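\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{On the dimension of two levels of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1\leq s<t\leq n-1$, let $\dim(s,t;n)$ be the order dimension of the poset of all $s$-subsets and $t$-subsets of an $n$-set under inclusion. Dushnik determined $\dim(1,t;n)$ for $t\geq 2\sqrt n$ in 1950, and analogous results were later obtained for $s=2$ and $s=3$. This paper treats arbitrary $s$. We prove that for every $s\geq2$, $\dim(s,t;n)=n-q-1$ whenever $q$ is a positive integer with $\frac{n}{q+1}+q+2s-1\leq t\leq\frac{n-1}{q}+q-3$. This gives the exact dimension for all but $O(\sqrt{sn})$ values of $t$. For any two interior levels at distance $d=t-s\geq4\sqrt n$, we show that $\lfloor\frac{n}{d+3}\rfloor\leq n-\dim(s,t;n)<\frac{2n}{d-2\sqrt n}$. Answering a question of Trotter, F\"uredi proved that $\dim(k,n-k;n)=n-2$ for $3\leq k<\frac17n^{1/3}$. We show that this formula holds for $3\leq k<\frac n4$ and fails for $\frac{n+5}{3}\leq k<\frac n2$.
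\end{abstract}

\noindent{\bf Keywords}: order dimension; Boolean lattice; linear extension

\section{Introduction}

Throughout, $n,s$ and $t$ are integers with $1\leq s<t\leq n-1$, and $[n]$ stands for $\{1,2,\dots,n\}$. The {\em Boolean lattice} $2^{[n]}$ consists of all subsets of $[n]$ ordered by inclusion, and $\mathcal B_n(s,t)$ is its subposet on the sets of size $s$ or $t$. A {\em linear extension} of a poset is a linear order on its elements that contains the partial order. The {\em dimension} of a poset is the least number of linear extensions whose intersection is the partial order. We write $\dim(s,t;n)$ for the dimension of $\mathcal B_n(s,t)$. Taking complements gives
\begin{equation}\label{eqn:dual}
\dim(s,t;n)=\dim(n-t,n-s;n).
\end{equation}

The problem of determining $\dim(s,t;n)$ goes back to Dushnik and Miller \cite{DM}, who introduced dimension and showed that $\dim(1,n-1;n)=n$. We refer to \cite{Kierstead,Trotter} for surveys, and to \cite{CL,CS} for recent applications to the boxicity of Kneser graphs. Dushnik solved the problem when $s=1$ and $t$ is at least about $2\sqrt n$.

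\begin{Theorem}\label{thm:Dushnik}{\rm\cite{Dushnik}}
Let $q$ be a positive integer with $q+1\leq\sqrt n$. If $\lfloor\frac{n}{q+1}\rfloor+q-1\leq t\leq\lfloor\frac nq\rfloor+q-3$, then $\dim(1,t;n)=n-q$.
\end{Theorem}

Hurlbert, Kostochka and Talysheva \cite{HKT} obtained an analogue for $s=2$, which is exact apart from some exceptional values of $t$. Kostochka and Talysheva \cite{KT} then determined $\dim(3,t;n)$ for most $t$ between $2\sqrt n$ and $n$. For two symmetric levels, F\"uredi answered a question of Trotter by means of extremal set theory.

\begin{Theorem}\label{thm:Furedi}{\rm\cite{Furedi}}
If $3\leq k<\frac17n^{1/3}$, then $\dim(k,n-k;n)=n-2$.
\end{Theorem}

Levels that are close to each other behave differently, as Brightwell, Kierstead, Kostochka and Trotter showed. For adjacent levels their bound was improved in \cite{Kostochka}.

\begin{Theorem}\label{thm:BKKT}{\rm\cite{BKKT}}
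$\dim(s,t;n)=O((t-s)^2\log n)$.
\end{Theorem}

For general $s$, the sets that contain a fixed $(s-1)$-set give
\begin{equation}\label{eqn:old}
\dim(s,t;n)\geq\dim(1,t-s+1;n-s+1).
\end{equation}
As far as we know, \eqref{eqn:old} and its dual are the best general lower bounds available for distant levels. The right-hand side never exceeds $n-s+1$, so near the middle of the lattice they leave the dimension anywhere between about $n/2$ and $n$. Our first result removes the loss of $s$.

\begin{Theorem}\label{thm:general}
Let $2\leq s<t\leq n-2$ and $d=t-s$. Then $\dim(s,t;n)\leq n-\lfloor\frac{n}{d+3}\rfloor$. If $d\geq4\sqrt n$, then
$$\dim(s,t;n)>n-2-\frac{(\sqrt s+\sqrt{n-t})^2}{d-2\sqrt n}>n-\frac{2n}{d-2\sqrt n}\geq n-\sqrt n.$$
\end{Theorem}

Thus $n-\dim(s,t;n)$ stays bounded if and only if $d=\Omega(n)$. When $d/\sqrt n\to\infty$ and $d=o(n)$, this difference lies between $(1-o(1))n/d$ and $(2+o(1))n/d$, and it equals $(1+o(1))n/d$ if also $\min\{s,n-t\}=o(n)$.

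The same method gives exact values. First, the range of Theorem \ref{thm:Furedi} is linear in $n$, but it does not reach the middle of the lattice.

\begin{Theorem}\label{thm:n-2}
If $s\geq2$, $t\leq n-3$ and $t-s>\frac n2$, then $\dim(s,t;n)=n-2$. For $k\geq3$,
\begin{enumerate}
\item[$(1)$] if $n>4k$, then $\dim(k,n-k;n)=n-2$;
\item[$(2)$] if $2k<n\leq3k-5$, then $\dim(k,n-k;n)\leq n-3$.
\end{enumerate}
\end{Theorem}

Second, Theorem \ref{thm:Dushnik} has an analogue for every $s$.

\begin{Theorem}\label{thm:exact}
Let $s\geq2$ and $q\geq1$ be integers. If
\begin{equation}\label{eqn:range}
\frac{n}{q+1}+q+2s-1\leq t\leq\frac{n-1}{q}+q-3,
\end{equation}
then $\dim(s,t;n)=n-q-1$. Consequently, for any given $n$ and $s\geq2$,
$$\dim(s,t;n)=\dim(1,t;n)-1$$
for all but $O(\sqrt{sn})$ values of $t$, where the implied constant is absolute.
\end{Theorem}

\section{Preliminaries}

Call a pair $(A,T)$ of subsets of $[n]$ {\em critical} if $|A|=s$, $|T|=t$ and $A\not\subseteq T$. A linear extension of $2^{[n]}$ {\em reverses} this pair if it has $T<A$. A list $L_1,\dots,L_m$ of linear extensions of $2^{[n]}$ is {\em $(s,t)$-reversing} if every critical pair is reversed by some $L_i$. The next lemma is standard (cf. \cite{Trotter}). It allows us to compare sets that lie on neither of the two levels.

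\begin{Lemma}\label{lem:reversing}
$\dim(s,t;n)$ is the least length of an $(s,t)$-reversing list.
\end{Lemma}

\begin{proof}
Let $L$ be a linear extension of $\mathcal B_n(s,t)$. The union of $L$ with strict inclusion on $2^{[n]}$ is acyclic, because every chain of inclusions between two members of $\mathcal B_n(s,t)$ can be replaced by a single step in $L$. So $L$ extends to a linear extension of $2^{[n]}$. If the intersection of some linear extensions is $\mathcal B_n(s,t)$, then extending each of them gives an $(s,t)$-reversing list.

Conversely, take an $(s,t)$-reversing list and $X,Y\in\mathcal B_n(s,t)$ with $X\not\subseteq Y$. Choose $z\in X\setminus Y$, an $s$-set $A$ with $z\in A\subseteq X$, and a $t$-set $T$ with $Y\subseteq T\subseteq[n]\setminus\{z\}$. Some member of the list has $Y\leq T<A\leq X$. Hence the restrictions of the list to $\mathcal B_n(s,t)$ intersect in the inclusion order.
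\end{proof}

A map $f$ from $2^{[n]}$ to a linearly ordered set is {\em monotone} if $X\subseteq Y$ implies $f(X)\leq f(Y)$. Sorting the sets by $f$, then by size, and then arbitrarily, gives a linear extension that reverses every critical pair $(A,T)$ with $f(T)<f(A)$. Tuples are always compared lexicographically.

We make no claim of novelty for the following bound (cf. \cite{HKT} for the case $s=2$), and prove it for completeness.

\begin{Lemma}\label{lem:one_less}
If $2\leq s<t\leq n-2$, then $\dim(s,t;n)\leq\dim(1,t;n-1)$.
\end{Lemma}

\begin{proof}
Let $m=\dim(1,t;n-1)$, and restrict a $(1,t)$-reversing list of length $m$ on $[n-1]$ to the singletons. This gives permutations $\pi_1,\dots,\pi_m$ of $[n-1]$ with the following property: for every $x\in[n-1]$ and every $Y\subseteq[n-1]\setminus\{x\}$ with $|Y|\leq t$, there is $i$ with $\pi_i(x)>\pi_i(y)$ for all $y\in Y$. Define the monotone maps
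$$f_i(X)=\Big(\max_{y\in X\setminus\{n\}}\pi_i(y),\ |X\cap\{n\}|\Big),$$
where an empty maximum is $0$. Let $(A,T)$ be critical. If $A\setminus T$ contains some $x\neq n$, apply the property to $x$ and $T\setminus\{n\}$. If $A\setminus T=\{n\}$, apply it to any $x\in A\setminus\{n\}$ and $T\setminus\{x\}$. In both cases $f_i(T)<f_i(A)$.
\end{proof}

For the lower bounds we attach a tournament on $[n]$ to each linear extension $L$ of $2^{[n]}$ and each set $S\subseteq[n]$. For distinct $x,y\in[n]$, say that $x$ {\em beats} $y$ at $S$ in $L$ if
$$(S\setminus\{x,y\})\cup\{y\}<(S\setminus\{x,y\})\cup\{x\}\quad\text{in }L.$$
Call $x$ the {\em leader} of $L$ at $S$ if it beats every other element of $[n]$. There is at most one leader, and there may be none. Given a list $L_1,\dots,L_m$, let $W(S)$ be the set of elements that are not the leader of any $L_i$ at $S$. Then $|W(S)|\geq n-m$.

\begin{Lemma}\label{lem:average}
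Let $j$ and $\sigma$ be positive integers with $\sigma\leq n$. For every list of linear extensions of $2^{[n]}$, either some $(\sigma-1)$-set $S$ satisfies $|W(S)\setminus S|\geq j+1$, or some $\sigma$-set $S$ satisfies $|W(S)\cap S|\leq\frac{\sigma j}{n-\sigma+1}$.
\end{Lemma}

\begin{proof}
Whether $x$ beats $y$ at $S$ depends only on $S\setminus\{x,y\}$. Hence $x\in W(S)$ if and only if $x\in W(S\cup\{x\})$. In the bipartite inclusion graph between levels $\sigma-1$ and $\sigma$, count the edges $\{S,S\cup\{x\}\}$ with $x\in W(S)$ from both sides. If the first alternative fails, then
$$\sum_{|S|=\sigma}|W(S)\cap S|=\sum_{|S|=\sigma-1}|W(S)\setminus S|\leq j\binom{n}{\sigma-1}=\frac{\sigma j}{n-\sigma+1}\binom n\sigma,$$
and the second one follows.
\end{proof}

The next lemma adapts the counting argument of Dushnik \cite{Dushnik}, which corresponds to $S=\emptyset$, to an arbitrary base set $S$. An extension of Dushnik's argument was also used in \cite{KT} for $s=3$.

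\begin{Lemma}\label{lem:types}
Let $L_1,\dots,L_m$ be $(s,t)$-reversing, let $S\subseteq[n]$, and let $Z\subseteq W(S)$. Write
\begin{equation}\label{eqn:UV}
U=S\setminus Z,\quad V=[n]\setminus(S\cup Z),\quad\alpha=|U|-s+2,\quad\beta=|V|-(n-t)+2.
\end{equation}
For $z\in Z$, let $I_z$ be the set of indices $i$ such that $z$ beats every other element of $Z$ at $S$ in $L_i$. For each $i\in I_z$, choose any $y_i\in U\cup V$ that beats $z$ at $S$ in $L_i$. Then every $z\in Z$ satisfies at least one of the following:
\begin{enumerate}
\item[$(1)$] at least $\alpha$ indices $i\in I_z$ have $y_i\in U$;
\item[$(2)$] at least $\beta$ indices $i\in I_z$ have $y_i\in V$.
\end{enumerate}
\end{Lemma}

Note that the sets $I_z$ are pairwise disjoint, and that $y_i$ can be chosen because $z$ is not a leader.

\begin{proof}
Suppose that $z$ satisfies neither, and let $K=\{y_i:i\in I_z\}$. Then $|U\setminus K|\geq s-1$ and $|V\setminus K|\geq n-t-1$. Take an $(s-1)$-set $A'\subseteq U\setminus K$ and an $(n-t-1)$-set $B'\subseteq V\setminus K$. The sets $A=A'\cup\{z\}$ and $T=[n]\setminus(B'\cup\{z\})$ form a critical pair.

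Fix $i\in[m]$. Some $y\in K\cup(Z\setminus\{z\})$ beats $z$ at $S$ in $L_i$, namely $y_i$ if $i\in I_z$, and an element of $Z$ otherwise. This $y$ lies in neither $A'$ nor $B'$. Since $A'\subseteq S$ and $B'\cap S=\emptyset$, in $L_i$ we have
$$A\subseteq(S\setminus\{y,z\})\cup\{z\}<(S\setminus\{y,z\})\cup\{y\}\subseteq T.$$
So no $L_i$ reverses $(A,T)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

The lower bounds in Theorems \ref{thm:general}, \ref{thm:n-2} and \ref{thm:exact} all come from the following lemma, with different choices of the parameters.

\begin{Lemma}\label{lem:lower}
Let $2\leq s<t\leq n-2$, and let $p,q,a,b,u$ be positive integers. Write $j=p+q+1$ and $\sigma=s+a+u-2$. Suppose that
\begin{enumerate}
\item[$(i)$] $a\leq b$, $pa\geq s-1$ and $qb\geq n-t-1$;
\item[$(ii)$] $t-s\geq a+b+j+u+\lceil u/j\rceil-3$;
\item[$(iii)$] $u>j$ or $\sigma j<(u+1)(n-\sigma+1)$.
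\end{enumerate}
Then $\dim(s,t;n)\geq n-p-q$.
\end{Lemma}

\begin{proof}
By $(ii)$, both $\sigma$ and $j$ are less than $n$. Suppose that $\dim(s,t;n)\leq n-j$. By Lemma \ref{lem:reversing}, repeating a linear extension if necessary, there is an $(s,t)$-reversing list $L_1,\dots,L_m$ with $m=n-j$. Then $|W(S)|\geq j$ for every $S$.

Call $Z\subseteq W(S)$ {\em admissible} for $S$ if $|Z|=\min\{|W(S)|,j+1\}$ and, subject to this, $|Z\setminus S|$ is as large as possible. Thus $Z\cap S=\emptyset$ when $|W(S)\setminus S|\geq j+1$, and $W(S)\setminus S\subseteq Z$ when $|W(S)\setminus S|\leq j+1$.

\begin{Claim}\label{clm:base}
There is $S\subseteq[n]$ such that $\sigma-u\leq|S\setminus Z|\leq\sigma$ for every $Z$ that is admissible for $S$.
\end{Claim}

\begin{proof}[{\bf Proof of Claim \ref{clm:base}}]
If $u>j$, then any $\sigma$-set will do, since $|Z|\leq j+1$. Otherwise apply Lemma \ref{lem:average}. In its first alternative, $Z\cap S=\emptyset$ and $|S\setminus Z|=\sigma-1$. In its second alternative, $|S|=\sigma$ and $|Z\cap S|\leq|W(S)\cap S|\leq u$ by $(iii)$.
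\end{proof}

Fix such a set $S$ and write $W=W(S)$. From now on all tournaments are taken at $S$. For an admissible $Z$, define $U,V,\alpha,\beta$ by \eqref{eqn:UV}. By $(ii)$,
$$\alpha+\beta=t-s+4-|Z|\geq t-s+3-j\geq a+b+u+\lceil u/j\rceil.$$
Together with Claim \ref{clm:base}, this gives
\begin{equation}\label{eqn:alphabeta}
a\leq\alpha\leq a+u\quad\text{and}\quad\beta\geq b+\lceil u/j\rceil.
\end{equation}

\noindent{\bf\underline{Case 1 $|W|=j$.}}
Here $Z=W$. The $m$ elements of $U\cup V$ are all leaders, so every $L_i$ has a leader and these leaders are distinct. In Lemma \ref{lem:types}, take $y_i$ to be the leader of $L_i$. By $(i)$ and \eqref{eqn:alphabeta},
$$|U|=\alpha+s-2<(p+1)\alpha\quad\text{and}\quad|V|=\beta+n-t-2<(q+1)\beta.$$
Hence at most $p$ elements of $Z$ satisfy Lemma \ref{lem:types} $(1)$, and at most $q$ satisfy Lemma \ref{lem:types} $(2)$. This contradicts $|Z|=p+q+1$.

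\medskip
\noindent{\bf\underline{Case 2 $|W|>j$.}}
Here $|Z|=j+1$, and we have to choose $Z$ with some care.

\begin{Claim}\label{clm:inside}
An admissible set $Z$ and the elements $y_i$ in Lemma \ref{lem:types} can be chosen so that at most $|U|+1$ indices $i$ have $y_i\in U$.
\end{Claim}

\begin{proof}[{\bf Proof of Claim \ref{clm:inside}}]
For each $x\in[n]\setminus W$, select one index $i$ such that $x$ is the leader of $L_i$. Whenever $y_i$ is needed for this index, take $y_i=x$. At most $|S|-|W\cap S|$ of the selected indices have $y_i\in U$. Let $E$ be the set of the remaining indices, so that $|E|=m-(n-|W|)=|W|-j$.

Suppose that $|W\setminus S|\leq j+1$, and take any admissible $Z$. Then $|Z\cap S|=j+1-|W\setminus S|$. However the $y_i$ with $i\in E$ are chosen, the number of indices with $y_i\in U$ is at most
$$|S|-|W\cap S|+|E|=|S|+|W\setminus S|-j=|U|+1.$$

Suppose that $|W\setminus S|>j+1$. For $i\in E$, let $v_i$ be the element of $[n]\setminus S$ for which $S\cup\{v_i\}$ is largest in $L_i$. Then $v_i$ beats every other element of $[n]\setminus S$ in $L_i$. Obtain $Z$ from $W\setminus S$ by deleting $|W\setminus S|-j-1$ elements one at a time, always deleting one of the $v_i$ if any is still present. The number of $i\in E$ with $v_i\in Z$ is then at most
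$$\max\{0,\ |E|-(|W\setminus S|-j-1)\}=|W\cap S|+1.$$
For every other $i\in E$, the element $v_i$ lies in $V$ and beats all of $Z$, so we may take $y_i=v_i$. In total, at most $|S|+1=|U|+1$ indices have $y_i\in U$.
\end{proof}

Make these choices, and let $h$ be the number of elements of $Z$ that satisfy Lemma \ref{lem:types} $(1)$. Then $h\alpha\leq|U|+1=\alpha+s-1\leq(p+1)\alpha$, so $h\leq p+1$. The other $j+1-h$ elements of $Z$ satisfy Lemma \ref{lem:types} $(2)$. Since the sets $I_z$ are disjoint,
$$h\alpha+(j+1-h)\beta\leq m=|U|+|V|+1=\alpha+\beta+s+(n-t)-3.$$
By $(i)$, it follows that
\begin{equation}\label{eqn:count}
(h-1)\alpha+(j-h)\beta<pa+qb.
\end{equation}
If $1\leq h\leq p+1$, then by \eqref{eqn:alphabeta} and $a\leq b$, the left-hand side is at least
$$(h-1)a+(p+1-h)b+qb\geq pa+qb.$$
If $h=0$, then it equals
$$j\beta-\alpha\geq jb+u-(a+u)\geq(p+q)b\geq pa+qb.$$
Both contradict \eqref{eqn:count}.
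\end{proof}

We turn to the upper bound. The idea of sorting sets by the size of their intersection with a fixed set appears in \cite{BKKT}. Here we use initial segments of $[n]$, and we group the sizes into blocks of $t-s+1$ consecutive values.

\begin{Lemma}\label{lem:upper}
Let $p$ and $q$ be non-negative integers, and write $j=p+q$ and $d=t-s$. Suppose that
\begin{enumerate}
\item[$(i)$] $p=0$ or $s>(p-1)(d+1)+j$;
\item[$(ii)$] $q=0$ or $n-t>(q-1)(d+1)+j$.
\end{enumerate}
Then $\dim(s,t;n)\leq n-p-q$.
\end{Lemma}

\begin{proof}
For $x\in[n]\setminus[j]$ and $X\subseteq[n]$, let
$$c_x(X)=1+\left\lceil\frac{s-|X\cap[x]|}{d+1}\right\rceil\quad\text{and}\quad c'_x(X)=1+\left\lceil\frac{n-t-|[x]\setminus X|}{d+1}\right\rceil,$$
and define
$$f_x(X)=\begin{cases}
\big(1,\ -c_x(X),\ |X\cap\{c_x(X)\}|\big), & \text{if }x\in X;\\[2pt]
\big(0,\ c'_x(X),\ |X\cap\{p+c'_x(X)\}|\big), & \text{if }x\notin X.
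\end{cases}$$
Both $-c_x$ and $c'_x$ are monotone. If two sets agree in the first two coordinates of $f_x$, then the third coordinate tests both for the same element. Hence $f_x$ is monotone. By Lemma \ref{lem:reversing}, it suffices to find, for each critical pair $(A,T)$, an $x>j$ with $f_x(T)<f_x(A)$.

If $A\setminus T$ contains some $x>j$, then the first coordinate of $f_x$ does this. Assume that $A\setminus T\subseteq[j]$, and take $z\in A\setminus T$. For every $x>j$ we have $A\setminus[x]\subseteq T\setminus[x]$, and so
\begin{equation}\label{eqn:shift}
|[x]\setminus A|-|[x]\setminus T|=|T\cap[x]|-|A\cap[x]|\leq d.
\end{equation}

Suppose that $z\leq p$. By $(i)$, there is $x\in A$ with $|A\cap[x]|=s-(z-1)(d+1)>j$. Then $x>j$, and so $x\in T$. We have $c_x(A)=z$, and $c_x(T)\geq z$ by \eqref{eqn:shift}. Since $z\in A\setminus T$,
$$f_x(T)\leq(1,-z,0)<(1,-z,1)=f_x(A).$$

Suppose that $z=p+i$ with $i\in[q]$. By $(ii)$, there is $x\in[n]\setminus T$ with $|[x]\setminus T|=n-t-(i-1)(d+1)>j$. Then $x>j$, and so $x\notin A$. We have $c'_x(T)=i$, and $c'_x(A)\geq i$ by \eqref{eqn:shift}. Therefore $f_x(T)=(0,i,0)<(0,i,1)\leq f_x(A)$.
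\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
Write $r=n-t$, so that $s+r=n-d$. For the upper bound, let $\ell=\lfloor\frac{n}{d+3}\rfloor$, $P=\max\{0,\lceil\frac{s-\ell}{d+1}\rceil\}$ and $Q=\max\{0,\lceil\frac{r-\ell}{d+1}\rceil\}$. Since $n\geq\ell(d+3)$,
$$P+Q\geq\frac{n-d-2\ell}{d+1}>\ell-1.$$
So there are integers $0\leq p\leq P$ and $0\leq q\leq Q$ with $p+q=\ell$. They satisfy the hypotheses of Lemma \ref{lem:upper}, which gives $\dim(s,t;n)\leq n-\ell$.

Now assume that $d\geq4\sqrt n$. Put $D=d-2\sqrt n\geq2\sqrt n$ and $\lambda=\sqrt s+\sqrt r$, and let
$$p=\left\lceil\frac{\lambda\sqrt s}{D}\right\rceil,\quad q=\left\lceil\frac{\lambda\sqrt r}{D}\right\rceil,\quad a=\left\lceil\frac{s-1}{p}\right\rceil,\quad b=\left\lceil\frac{r-1}{q}\right\rceil.$$
By \eqref{eqn:dual} we may interchange $s$ and $r$, so assume that $a\leq b$. We have $a+b<\frac sp+\frac rq+2\leq D+2$. Since $\lambda^2\leq2(n-d)$,
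$$p+q<\frac{\lambda^2}{D}+2\leq\frac{n-d}{\sqrt n}+2\leq\sqrt n-2.$$
Apply Lemma \ref{lem:lower} with $j=p+q+1$ and $u=j+1$. Conditions $(i)$ and $(iii)$ hold by construction, and $(ii)$ holds because
$$a+b+j+u+\lceil u/j\rceil-3=a+b+2j<D+2+2(\sqrt n-1)=d.$$
Hence
$$n-\dim(s,t;n)\leq p+q<\frac{\lambda^2}{D}+2\leq\frac{2(n-d)+2D}{D}<\frac{2n}{D}\leq\sqrt n,$$
as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:n-2} and \ref{thm:exact}}

For the exact results we take $u$ small in Lemma \ref{lem:lower} and use the second alternative in its condition $(iii)$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:n-2}}]
Since $\frac n2<t\leq n-3$, Lemma \ref{lem:one_less} and Theorem \ref{thm:Dushnik} with $q=1$ give $\dim(s,t;n)\leq\dim(1,t;n-1)=n-2$.

We prove the lower bound for all $2\leq s<t\leq n-2$ with $t-s>\frac n2$. Write $r=n-t$. By \eqref{eqn:dual} we may assume that $s\leq r$. The hypothesis says that $t-s\geq s+r+1$, and in particular $n>4s$. Apply Lemma \ref{lem:lower} with $p=q=1$, $a=s-1$, $b=r-1$ and $u=2$, so that $j=3$ and $\sigma=2s-1$. Condition $(i)$ is immediate, and the right-hand side of $(ii)$ is $s+r+1$. Condition $(iii)$ reads $3\sigma<3(n-\sigma+1)$, which follows from $n>4s$. Hence $\dim(s,t;n)\geq n-2$.

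Part $(1)$ is the case $s=k$ and $t=n-k$. In part $(2)$, the distance $d=n-2k$ satisfies $k>(d+1)+3$, so Lemma \ref{lem:upper} applies with $p=2$ and $q=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:exact}}]
Comparing the two ends of \eqref{eqn:range} gives
\begin{equation}\label{eqn:nlarge}
n>2q(q+1)(s+1).
\end{equation}
Thus $q+1\leq\sqrt{n-1}$, and $t\leq\frac{n-1}{q}+q-3\leq n-3$. By Theorem \ref{thm:Dushnik}, $\dim(1,t;n)=n-q$ and $\dim(1,t;n-1)=n-q-1$. So $\dim(s,t;n)\leq n-q-1$ by Lemma \ref{lem:one_less}. We next prove the matching lower bound.

\medskip
\noindent{\bf\underline{Case 1 $q=1$.}}
By \eqref{eqn:range}, $t-s\geq\frac n2+s$, and Theorem \ref{thm:n-2} applies.

\medskip
\noindent{\bf\underline{Case 2 $q\geq2$.}}
Apply Lemma \ref{lem:lower} with $p=u=1$, $a=s-1$ and $b=t-2s-q$, so that $j=q+2$ and $\sigma=2s-2$. By \eqref{eqn:range} and \eqref{eqn:nlarge}, $b\geq\frac{n}{q+1}-1>a$, and
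$$qb+t=(q+1)b+2s+q\geq n+2s-1.$$
So $(i)$ holds. Condition $(ii)$ holds with equality. Since $q\geq2$, \eqref{eqn:nlarge} gives $n>(q+4)s$, and therefore
$$\sigma j=2(s-1)(q+2)<2(n-2s+3)=(u+1)(n-\sigma+1).$$
So $(iii)$ holds, and $\dim(s,t;n)\geq n-q-1$.

\medskip
It remains to count the values of $t$ that satisfy \eqref{eqn:range} for no $q$. Let $\ell_q$ and $r_q$ be the left and right ends of \eqref{eqn:range}, and let $Q=\lfloor\sqrt{n/s}\rfloor$. Then $\ell_Q=O(\sqrt{sn})$ and $r_1=n-3$. For $\ell_Q\leq t\leq n-3$, take the least $q\geq1$ with $\ell_q\leq t$. Either $t\leq r_q$, or $2\leq q\leq Q$ and $r_q<t<\ell_{q-1}$. Since $\ell_{q-1}-r_q=2s+1+\frac1q$, the latter occurs for $O(sQ)=O(\sqrt{sn})$ values of $t$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:exact} determines $\dim(s,t;n)$ for almost all $t$ whenever $2\leq s=o(n)$, and the value does not depend on $s$. For instance, let $n=1000$, $s=20$ and $t=400$. Theorem \ref{thm:Dushnik}, combined with \eqref{eqn:old} and Lemma \ref{lem:one_less}, gives only $979\leq\dim(20,400;1000)\leq997$. Theorem \ref{thm:exact} with $q=2$ shows that $\dim(20,t;1000)=997$ for every $t$ with $375\leq t\leq498$. By Lemma \ref{lem:reversing}, $\dim(s,t;n)$ is non-decreasing in $t$. So between two consecutive intervals \eqref{eqn:range} that both contain an integer, the dimension is determined to within one.

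Two further questions are left open. Theorem \ref{thm:n-2} does not decide whether $\dim(k,n-k;n)=n-2$ when $3k-4\leq n\leq4k$. Also, when both $s$ and $n-t$ are linear in $n$, the bounds on $n-\dim(s,t;n)$ in Theorem \ref{thm:general} differ asymptotically by a factor of up to $2$, and we do not know the correct constant.

\end{document}
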